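\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\T}{\mathbb T}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\X}{\mathcal X}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\Lb}{\mathcal L}
\newcommand*{\Sect}{\mathfrak S}
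\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\Contc}{\mathrm C_{\mathrm c}}
\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\braket}[2]{\langle#1\mid#2\rangle}

\title[Weak containment and the singular ideal]
{Weak containment in monomial representations and the singular ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We determine which representations of a discrete amenable group are weakly
  contained in a given family of monomial representations.  They are those in
  which the identity operator is resolved by eigenvectors for limits of
  conjugates of the inducing characters.  This characterises weak equivalence of
  quasi-regular representations of amenable groups.

  For a twisted, non-Hausdorff \'etale groupoid with amenable isotropy groups, we
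  deduce which isotropy representations survive in the essential \(\Cst\)-algebra
  and when the singular ideal vanishes.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A basic example of a non-Hausdorff \'etale groupoid is the group bundle over
\([0,1]\) with fibre \(\Z/2\) at~\(0\) and trivial fibres elsewhere.  Buss and
Meyer~\cite{BM} use it to illustrate why such groupoids must be allowed to act
through Fell bundles.  Its own \(\Cst\)-algebra is \(\Cont[0,1]\oplus\C\).  The
second summand belongs to the sign character of~\(\Z/2\), which cannot be seen from
the points \(x>0\).  What takes the place of the sign character for a general
non-Hausdorff groupoid?

The part of a groupoid \(\Cst\)-algebra that is invisible from generic units is the
\emph{singular ideal}.  It is an obstruction to simplicity, and the quotient by it
is the \emph{essential} \(\Cst\)-algebra (see \cite{CEPSS, EP, KM}).  A sequence of
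generic units that converges to a unit~\(x\) may converge to other arrows as well.
After passing to a subsequence, these limits form a subgroup of the isotropy
group~\(\Gamma\) at~\(x\).  If the groupoid is twisted, this subgroup comes with a
character.  The regular representations at the generic units then converge to the
representation induced from that character.  So we have to know which
representations of~\(\Gamma\) are weakly contained in a given family of monomial
representations.

For a finite group, Frobenius reciprocity gives the answer: a representation is
contained in a multiple of \(\bigoplus_{H\in\X}\ell^2(\Gamma/H)\) if and only if it
is spanned by vectors fixed by conjugates of members of~\(\X\).  Our main theorem
extends this to all amenable groups.  We state it here without twists.  Subgroups
carry the Chabauty topology, which is the topology of pointwise convergence of
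indicator functions.

\begin{theorem}
  \label{the:intro}
  Let\/~\(\Gamma\) be a countable amenable group and let~\(\X\) be a closed,
  conjugation-invariant set of subgroups.  A unitary representation~\(\sigma\) is
  weakly contained in \(\bigoplus_{H\in\X}\ell^2(\Gamma/H)\) if and only if it has
  the following property.  Whenever \(L_1,\dotsc,L_n\) are finitely generated
  subgroups such that each \(H\in\X\) contains one of them, there are positive
  operators \(E_1,\dotsc,E_n\) with
  \[
  E_1+\dotsb+E_n=1,\qquad \sigma(g)E_i=E_i\quad\text{for all }g\in L_i.
  \]
\end{theorem}

The operators~\(E_i\) are not required to be projections, to commute, or to be
compatible with conjugation in any way.  Only the position of the fixed subspaces
matters.  The condition is necessary for every group, and its sufficiency
characterises amenability.

Bekka and Kalantar~\cite{BK} ask when two quasi-regular representations
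\(\ell^2(\Gamma/H)\) and \(\ell^2(\Gamma/K)\) are weakly equivalent.  They answer
this for subgroups with a spectral gap property, which proper subgroups of amenable
groups never have.  Hume~\cite{Hume26} studies the case \(K=\{1\}\) and asks for a
full answer for amenable groups.  Theorem~\ref{the:quasi-regular} gives one, in
terms of the partitions of finite subsets of \(\Gamma/K\) into orbits.  In two
cases, we make it more concrete.  If \(H\) and~\(K\) are closed under taking roots,
then the two representations are weakly equivalent if and only if the conjugates of
\(H\) and of~\(K\) have the same minimal limits.  The ``only if'' part of this holds
in all groups.  If the conjugates of~\(H\) have only countably many limits, then
\(\ell^2(\Gamma/K)\) is weakly contained in \(\ell^2(\Gamma/H)\) if and only if it
is spanned by finite orbits of these limits.

For groupoids with amenable isotropy, we get a necessary and sufficient condition
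for the singular ideal to vanish, in the presence of an arbitrary twist
(Corollary~\ref{cor:vanishing}).  The closest earlier results are about untwisted
groupoids.  Brix, Gonzales, Hume and Li~\cite{BGHL} decide when the singular ideal
meets the convolution algebra.  Hume~\cite{Hume25} computes its isotropy fibres
through a Hausdorff groupoid of cosets, and in~\cite{Hume26} he describes the
representations of~\(\Gamma\) that come from this groupoid by covariant systems of
imprimitivity.  Our new point is that covariance may be dropped, which turns the
problem into a family of finite ones.  The criterion in
\cite[Corollaries B and~C]{Hume26}, in the version dated December~3, 2026, involves
only the finite members of~\(\X\).  Example~\ref{exa:lamplighter} shows that
infinite, locally finite subgroups cannot be left out.  Our proofs use no result of
\cite{Hume25} or~\cite{Hume26}.

Several ideas come from elsewhere.  The search for a Frobenius reciprocity for weak
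containment goes back to Fell~\cite{Fell}.  Extending a representation to a
completely positive map and restricting it to a commutative algebra is a standard
step in the theory of \(\Cst\)-simplicity (see \cite{Kennedy, KS}).  The averaging
argument in Section~\ref{sec:reciprocity} refines the usual proof of Hulanicki's
theorem.  The way we decompose finite orbits in Section~\ref{sec:finite_orbits} is
modelled on \cite{Tsankov, CH}.

This article falls short of the two problems that motivated it.  We do not decide
whether the singular ideal of an untwisted amenable groupoid is the closure of its
intersection with the convolution algebra; this fails without
amenability~\cite{MS}.  Nor do we decide whether the essential \(\Cst\)-algebra of
an amenable groupoid satisfies the Universal Coefficient Theorem.  Moreover, our
general criterion is a positivity condition.  With twists, no linear condition can
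replace it (Example~\ref{exa:arc}).  Without twists, we replace it by a linear or
group-theoretic one only in special cases.

The sections are organised as follows.

Section~\ref{sec:resolutions} introduces partial characters, which parametrise
monomial representations, and resolutions of the identity over a family of them.  It
contains the half of the main theorem that holds for all groups.

In Section~\ref{sec:reciprocity}, we prove the converse for amenable groups, and we
treat finite-dimensional representations.

Section~\ref{sec:quasi-regular} compares quasi-regular representations.
Section~\ref{sec:groupoids} carries the results over to twisted \'etale groupoids.

In Section~\ref{sec:examples}, we look at three explicit examples.
Appendix~\ref{sec:preliminaries} states the standard results that we use.

\section{Partial characters and resolutions of the identity}
\label{sec:resolutions}

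Let~\(\Gamma\) be a countable group and let
\(\T\rightarrowtail\Sigma\twoheadrightarrow\Gamma\) be a central extension of
abstract groups, which we call a \emph{twist}.  We choose a lift for each element
of~\(\Gamma\) and so view~\(\Gamma\) as a subset of~\(\Sigma\).  A
\emph{representation} is a unitary representation~\(\sigma\) of~\(\Sigma\) with
\(\sigma(z)=z\) for \(z\in\T\).  Representations in this sense are the same as
unital representations of the twisted group algebra \(\Cst(\Gamma,\Sigma)\).  We
write \(\sigma\prec\tau\) for weak containment.  Inner products are linear in the
second variable.

\begin{definition}
  \label{def:partial_character}
  A \emph{partial character} is a map \(\omega\colon\Sigma\to\T\cup\{0\}\) with
  \(\omega(z)=z\) for \(z\in\T\) and \(\omega(gh)=\omega(g)\omega(h)\) whenever
  \(\omega(h)\neq0\).
\end{definition}

The support~\(H_\omega\) of~\(\omega\) is a subgroup that contains~\(\T\),
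and~\(\omega\) is a character on it.  Partial characters form a compact metrisable
space under pointwise convergence.  The group~\(\Gamma\) acts on this space by
\((g\cdot\omega)(k)\defeq\omega(g^{-1}kg)\).  A \emph{family} is a closed invariant
subset.  The \emph{hull} of a set of partial characters is the smallest family
containing it.

The monomial representation~\(\lambda_\omega\) acts by left translation on the
functions \(\xi\colon\Sigma\to\C\) with
\[
\xi(gh)=\overline{\omega(h)}\xi(g)\quad\text{for }h\in H_\omega,\qquad
\norm{\xi}^2\defeq\sum_{gH_\omega}\abs{\xi(g)}^2<\infty.
\]
The function \(\delta_\omega\defeq\overline\omega\) is a cyclic unit vector.  The
matrix coefficient of \(\lambda_\omega(g)\delta_\omega\) is~\(g\cdot\omega\).  Let
\(\lambda_\X\defeq\bigoplus_{\omega\in\X}\lambda_\omega\).
By~\ref{enum:states} in Appendix~\ref{sec:preliminaries}, replacing a set~\(\X\) by
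its hull does not change the weak equivalence class of~\(\lambda_\X\).  So it is
enough to study families.

\begin{example}
  \label{exa:untwisted}
  Let \(\Sigma=\Gamma\times\T\).  A subgroup \(H\subseteq\Gamma\) gives a partial
  character that is the indicator function of~\(H\) on~\(\Gamma\).  The monomial
  representation for it is the quasi-regular representation~\(\lambda_H\) on
  \(\ell^2(\Gamma/H)\).  A family of such partial characters is a closed,
  conjugation-invariant set of subgroups.  We call it a \emph{family of subgroups}.
\end{example}

Let~\(\X\) be a family.  Define \(\hat g\in\Cont(\X)\) for \(g\in\Sigma\) by
\(\hat g(\omega)\defeq\omega(g)\).  Then~\(\abs{\hat g}\) is the indicator function
of the compact open set of all \(\omega\in\X\) with \(g\in H_\omega\).

\begin{definition}
  \label{def:resolution}
  An \emph{\(\X\)-resolution} of a representation~\(\sigma\) on~\(\Hils\) is a
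  unital, positive linear map \(E\colon\Cont(\X)\to\Bound(\Hils)\) such that
  \begin{equation}
    \label{eq:resolution}
    \sigma(g)E(\abs{\hat g}\varphi)=E(\hat g\varphi)
    \qquad\text{for all }g\in\Sigma,\ \varphi\in\Cont(\X).
  \end{equation}
\end{definition}

Roughly speaking, \(E\) is a positive operator valued measure on~\(\X\) whose
density at~\(\omega\) lives on the \emph{\(\omega\)-eigenvectors}, that is, on the
vectors~\(v\) with \(\sigma(h)v=\omega(h)v\) for all \(h\in H_\omega\).

\begin{proposition}
  \label{pro:necessary}
  If \(\sigma\prec\lambda_\X\), then~\(\sigma\) has an \(\X\)-resolution.
\end{proposition}

\begin{proof}
  Let~\(\mathcal K\) be the Hilbert space of~\(\lambda_\X\).  It has an orthonormal
  basis of vectors \(\lambda_\omega(k)\delta_\omega\), where \(\omega\in\X\)
  and~\(k\) runs through representatives for \(\Sigma/H_\omega\).  Let
  \(M(\varphi)\) for \(\varphi\in\Cont(\X)\) multiply this basis vector by
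  \(\varphi(k\cdot\omega)\).  If \((k\cdot\omega)(g)\neq0\), then
  \(\lambda_\omega(k)\delta_\omega\) is an eigenvector of \(\lambda_\omega(g)\)
  with eigenvalue \((k\cdot\omega)(g)\).  Hence
  \(\lambda_\X(g)M(\abs{\hat g}\varphi)=M(\hat g\varphi)\).

  By~\ref{enum:Arveson}, there is a unital, completely positive map
  \(\Phi\colon\Bound(\mathcal K)\to\Bound(\Hils)\) with
  \(\Phi(\lambda_\X(g)T)=\sigma(g)\Phi(T)\) for all \(g\) and~\(T\).  Then
  \(\Phi\circ M\) is an \(\X\)-resolution.
\end{proof}

Next we describe the trace that a resolution leaves on finitely many vectors.

\begin{lemma}
  \label{lem:densities}
  Let~\(E\) be an \(\X\)-resolution of~\(\sigma\) and let \(v_1,\dotsc,v_n\) be
  unit vectors.  There are a finite measure~\(\nu\) on~\(\X\) and positive
  \(n\times n\)-matrices~\(K_\omega\) of trace one with
  \[
  \braket{v_i}{E(\varphi)v_j}=\int_\X\varphi(\omega)K_\omega(i,j)\dd\nu(\omega).
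  \]
  For almost every~\(\omega\), we have
  \(K_\omega(i,k)=\overline{\omega(h)}K_\omega(i,j)\) for all \(i,j,k\) and all
  \(h\in H_\omega\) with \(v_k=\sigma(h)^{-1}v_j\).
\end{lemma}

\begin{proof}
  The measure and the densities come from~\ref{enum:RN}.  The adjoint
  of~\eqref{eq:resolution} says that
  \(E(\abs{\hat h}\varphi)\sigma(h)^{-1}=E\bigl(\overline{\hat h}\varphi\bigr)\)
  for all~\(\varphi\).  If \(v_k=\sigma(h)^{-1}v_j\), then this gives
  \(\abs{\omega(h)}K_\omega(i,k)=\overline{\omega(h)}K_\omega(i,j)\) for almost
  every~\(\omega\).  The relation \(v_k=\sigma(h)^{-1}v_j\) holds for at most
  one~\(h\) in each coset of~\(\T\).  So only countably many null sets have to be
  removed.
\end{proof}

\begin{definition}
  \label{def:periodic}
  Let \(F\subseteq\Gamma\) be finite and let~\(\omega\) be a partial character.  A
  positive semidefinite matrix \((K(g,k))_{g,k\in F}\) is \emph{\(\omega\)-periodic}
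  if
  \begin{equation}
    \label{eq:periodic}
    \abs{\omega(g^{-1}k)}\,K(l,k)=\overline{\omega(g^{-1}k)}\,K(l,g)
    \qquad\text{for all }g,k,l\in F.
  \end{equation}
\end{definition}

Equivalently, \(K\) is the Gram matrix of vectors \(w_g\in\C^F\) with
\(w_k=\overline{\omega(g^{-1}k)}w_g\) whenever \(g^{-1}k\in H_\omega\).  For a
subgroup~\(H\), this says that~\(K\) is constant on the blocks of the partition
of~\(F\) into left cosets of~\(H\).

\section{The reciprocity theorem}
\label{sec:reciprocity}

\begin{theorem}
  \label{the:reciprocity}
  Let\/~\(\Gamma\) be a countable amenable group with a twist\/~\(\Sigma\),
  let~\(\X\) be a family of partial characters, and let~\(\sigma\) be a
  representation.  Let~\(\mathcal V\) be a set of unit vectors that
  generates~\(\sigma\).  The following are equivalent:
  \begin{enumerate}
  \item \label{enum:R1} \(\sigma\prec\lambda_\X\);
  \item \label{enum:R2} \(\sigma\) has an \(\X\)-resolution;
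  \item \label{enum:R3} for each \(v\in\mathcal V\) and each finite
    \(F\subseteq\Gamma\), the matrix
    \(\bigl(\braket{\sigma(g)^{-1}v}{\sigma(k)^{-1}v}\bigr)_{g,k\in F}\) is a
    finite sum of matrices, each of which is \(\omega\)-periodic for some
    \(\omega\in\X\).
  \end{enumerate}
  The implications
  \(\ref{enum:R1}\Rightarrow\ref{enum:R2}\Rightarrow\ref{enum:R3}\) hold without
  amenability.
\end{theorem}

\begin{proof}
  Proposition~\ref{pro:necessary} shows that~\ref{enum:R1} implies~\ref{enum:R2}.
  For the rest of the proof, we fix \(v\in\mathcal V\) and write
  \(v_g\defeq\sigma(g)^{-1}v\) for \(g\in\Sigma\).

  Assume~\ref{enum:R2} and apply Lemma~\ref{lem:densities} to \((v_g)_{g\in F}\).
  Since \(v_k=\sigma(g^{-1}k)^{-1}v_g\), the matrix~\(K_\omega\) is
  \(\omega\)-periodic for almost every~\(\omega\).  Let~\(\mathcal P\) be the set
  of matrices of trace one that are \(\omega\)-periodic for some \(\omega\in\X\).
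  It is compact because~\(\X\) is compact and~\eqref{eq:periodic} is a closed
  condition on the pair \((\omega,K)\).  In finite dimensions, the convex hull of a
  compact set is compact.  So the Gram matrix \(\int K_\omega\dd\nu(\omega)\) of
  \((v_g)_{g\in F}\) is a positive multiple of a convex combination of finitely
  many elements of~\(\mathcal P\).  This is~\ref{enum:R3}.

  Now assume~\ref{enum:R3}.  Let \(S\subseteq\Sigma\) be finite and let
  \(\varepsilon>0\).  By~\ref{enum:Reiter}, there is a finitely supported
  probability measure~\(m\) on~\(\Gamma\) with
  \[
  \sum_{g\in\Gamma}\abs{m(g)-m(s^{-1}g)}\le\varepsilon^2
  \qquad\text{for all }s\in S.
  \]
  Here and below, we evaluate~\(m\) on elements and subsets of~\(\Sigma\) through
  their images in~\(\Gamma\).  Choose a finite set \(F\subseteq\Gamma\) such that
  \(F\T\) contains \(\supp m\) and \(s^{-1}\supp m\) for all \(s\in S\).

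  Condition~\ref{enum:R3} gives \(\omega_1,\dotsc,\omega_n\in\X\) and vectors
  \(w^j_g\in\C^F\) for \(g\in F\), \(j=1,\dotsc,n\), as described after
  Definition~\ref{def:periodic}.  Let \(H_j\defeq H_{\omega_j}\).  By periodicity,
  \(w^j\) extends uniquely to a function on~\(\Sigma\) that vanishes outside
  \(FH_j\) and satisfies \(w^j_{gh}=\overline{\omega_j(h)}w^j_g\) for all
  \(h\in H_j\).  Then
  \begin{equation}
    \label{eq:Gram}
    \sum_{j=1}^n\braket{w^j_g}{w^j_k}=\braket{v_g}{v_k}
    \qquad\text{for all }g,k\in F\T,
  \end{equation}
  because both sides transform in the same way under~\(\T\).  Define
  \[
  \xi^j(g)\defeq m(gH_j)^{1/2}\,w^j_g.
  \]
  Then \(\xi\defeq(\xi^1,\dotsc,\xi^n)\) is a vector in the representation
  \(\lambda\defeq\bigoplus_j\lambda_{\omega_j}\otimes1_{\C^F}\).

  We will use the following identity three times.  If \(c_j\) is a function on
  \(\Sigma/H_j\) for each~\(j\) and~\(p\) is a finitely supported measure
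  on~\(\Gamma\), then
  \begin{equation}
    \label{eq:unfold}
    \sum_j\sum_{gH_j}p(gH_j)c_j(gH_j)=\sum_{g\in\Gamma}p(g)\sum_jc_j(gH_j).
  \end{equation}
  First, \eqref{eq:unfold} and~\eqref{eq:Gram} give
  \[
  \norm{\xi}^2=\sum_j\sum_{gH_j}m(gH_j)\norm{w^j_g}^2
  =\sum_{g\in\Gamma}m(g)\norm{v_g}^2=1.
  \]
  Let \(s\in S\).  Abbreviate \(a\defeq m(gH_j)\) and \(b\defeq m(s^{-1}gH_j)\).
  These numbers and \(\braket{w^j_g}{w^j_{s^{-1}g}}\) depend only on \(j\) and the
  coset~\(gH_j\).  By definition,
  \[
  \braket{\xi}{\lambda(s)\xi}
  =\sum_j\sum_{gH_j}\sqrt{a}\sqrt{b}\,\braket{w^j_g}{w^j_{s^{-1}g}}.
  \]
  Since \(\braket{v_g}{v_{s^{-1}g}}=\braket{v}{\sigma(s)v}\) for all~\(g\), a
  second use of \eqref{eq:unfold} and~\eqref{eq:Gram} gives
  \[
  \braket{v}{\sigma(s)v}
  =\sum_j\sum_{gH_j}a\,\braket{w^j_g}{w^j_{s^{-1}g}}.
  \]
  We subtract and apply the Cauchy--Schwarz inequality.  Together with
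  \(\norm{\xi}=1\) and \(\abs{\sqrt a-\sqrt b}^2\le\abs{a-b}\), this yields
  \[
  \bigl\lvert\braket{\xi}{\lambda(s)\xi}-\braket{v}{\sigma(s)v}\bigr\rvert^2
  \le\sum_j\sum_{gH_j}\abs{a-b}\,\norm{w^j_{s^{-1}g}}^2.
  \]
  Let \(p(g)\defeq\abs{m(g)-m(s^{-1}g)}\).  Then \(\abs{a-b}\le p(gH_j)\).  If
  \(p(g)\neq0\), then \(s^{-1}g\in F\T\), so that
  \(\sum_j\norm{w^j_{s^{-1}g}}^2=1\).  By~\eqref{eq:unfold}, the right hand side is
  therefore at most \(\sum_gp(g)\le\varepsilon^2\).

  Thus the matrix coefficient of~\(v\) is a pointwise limit of normalised matrix
  coefficients of multiples of~\(\lambda_\X\).  By~\ref{enum:states}, the
  subrepresentation generated by~\(v\) is weakly contained in~\(\lambda_\X\).
  Since~\(\mathcal V\) generates~\(\sigma\), we get~\ref{enum:R1}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:intro}}]
  For a finitely generated subgroup~\(L\), the set
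  \(\X_L\defeq\{H\in\X\mid L\subseteq H\}\) is compact and open.  Let
  \(\sigma\prec\lambda_\X\) and let~\(E\) be an \(\X\)-resolution.  If the
  sets~\(\X_{L_i}\) cover~\(\X\), then we may partition~\(\X\) into compact open
  sets \(A_i\subseteq\X_{L_i}\).  The operators \(E_i\defeq E(1_{A_i})\) have the
  required properties by~\eqref{eq:resolution}.

  Conversely, assume the condition in the theorem and let \(F\subseteq\Gamma\) be
  finite.  The sets \(H\cap F^{-1}F\) for \(H\in\X\) generate only finitely many
  different subgroups \(L_1,\dotsc,L_n\).  Choose \(H_i\in\X\) that
  produces~\(L_i\), and choose~\(E_i\) as in the statement.  The matrices
  \(\bigl(\braket{\sigma(g)^{-1}v}{E_i\sigma(k)^{-1}v}\bigr)_{g,k\in F}\) are
  \(H_i\)-periodic, and their sum is the matrix in~\ref{enum:R3}.
\end{proof}

\begin{remark}
  Every representation of every group has a resolution for the family that consists
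  of the trivial subgroup alone.  The trivial representation is weakly contained in
  the regular one only for amenable groups.  So Theorem~\ref{the:intro} fails for
  each non-amenable group.
\end{remark}

\subsection{Representations that generate finite factors}

For these representations, one eigenvector already produces a resolution.

\begin{corollary}
  \label{cor:finite}
  Let\/~\(\Gamma\) be amenable.  If~\(\sigma\) generates a finite factor and has a
  non-zero \(\omega\)-eigenvector, then \(\sigma\prec\lambda_\omega\).  An
  irreducible, finite-dimensional representation is weakly contained
  in~\(\lambda_\X\) if and only if it has a non-zero \(\omega\)-eigenvector for
  some \(\omega\in\X\).
\end{corollary}

\begin{proof}
  Let~\(M\) be the factor generated by~\(\sigma\), let~\(\tau\) be its trace, and
  let \(p\in M\) be the projection onto the \(\omega\)-eigenvectors.  For a
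  finitely supported probability measure~\(m\) on~\(\Gamma\), let
  \[
  E_m(\varphi)\defeq\sum_{g\in\Gamma}m(g)\,\varphi(g\cdot\omega)\,
  \sigma(g)p\sigma(g)^{-1}.
  \]
  This is a positive contraction from the continuous functions on the hull
  of~\(\omega\) to~\(M\), and it satisfies~\eqref{eq:resolution}.  Let~\(E\) be a
  pointwise ultraweak cluster point of these maps along a sequence of
  asymptotically invariant measures.  Then \(E(1)\) commutes with~\(\sigma\) and
  has trace \(\tau(p)>0\).  Hence \(E/\tau(p)\) is a resolution, and
  Theorem~\ref{the:reciprocity} gives \(\sigma\prec\lambda_\omega\).

  It remains to find an eigenvector if \(\sigma\prec\lambda_\X\) is
  finite-dimensional.  By~\ref{enum:RN}, an \(\X\)-resolution has operator valued
  densities~\(D_\omega\) of trace one.  Since~\(\Gamma\) is countable,
  \eqref{eq:resolution} shows for almost every~\(\omega\) that
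  \(\sigma(h)D_\omega=\omega(h)D_\omega\) for all \(h\in H_\omega\).  The range of
  such a~\(D_\omega\) consists of \(\omega\)-eigenvectors.
\end{proof}

\section{Comparing quasi-regular representations}
\label{sec:quasi-regular}

There is no twist in this section.  Let~\(\X\) be a family of subgroups and let
\(K\subseteq\Gamma\) be a subgroup.  To compare \(\lambda_K\) with~\(\lambda_H\), we
take for~\(\X\) the hull of~\(H\).  Weak equivalence means weak containment in both
directions.

Let~\(Y\) be a finite subset of a \(\Gamma\)-set.  A matrix indexed by~\(Y\) is
\emph{constant on \(H\)-orbits} if its entry at \((y,z)\) depends only on the orbits
\(Hy\) and~\(Hz\).

\begin{theorem}
  \label{the:quasi-regular}
  Let\/~\(\Gamma\) be amenable.  Then \(\lambda_K\prec\lambda_\X\) if and only if,
  for each finite subset \(Y\subseteq\Gamma/K\), the identity matrix on~\(Y\) is a
  finite sum of positive semidefinite matrices, each of which is constant on
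  \(H\)-orbits for some \(H\in\X\).
\end{theorem}

\begin{proof}
  Let \(\lambda_K\prec\lambda_\X\).  Apply Lemma~\ref{lem:densities} to an
  \(\X\)-resolution and the orthonormal vectors~\(\delta_y\), \(y\in Y\).  The
  densities~\(K_H\) are constant on \(H\)-orbits for almost every~\(H\), and their
  integral is the identity matrix.  Two given points lie in the same \(H\)-orbit
  for an open set of subgroups~\(H\).  So the set of \(H\in\X\) that induce a given
  partition of~\(Y\) is Borel.  There are only finitely many partitions.
  Integrating~\(K_H\) over each of these sets gives the required decomposition.

  Conversely, let \(F\subseteq\Gamma\) be finite and let
  \(Y\defeq\{g^{-1}K\mid g\in F\}\).  Pull a decomposition of the identity matrix
  on~\(Y\) back along \(g\mapsto g^{-1}K\).  If \(g^{-1}k\in H\), then \(g^{-1}K\)
  and \(k^{-1}K\) lie in the same \(H\)-orbit.  So the pulled back matrices are
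  periodic.  This verifies condition~\ref{enum:R3} in
  Theorem~\ref{the:reciprocity} for the cyclic vector~\(\delta_K\).
\end{proof}

\subsection{An obstruction for arbitrary groups}

For a subgroup~\(L\), let~\(p_L\) denote the projection onto the \(L\)-fixed vectors
in a given representation.

\begin{lemma}
  \label{lem:measure}
  Let~\(E\) be an \(\X\)-resolution of~\(\sigma\) and let~\(\xi\) be a unit vector.
  The probability measure \(\mu_\xi(\varphi)\defeq\braket{\xi}{E(\varphi)\xi}\)
  on~\(\X\) satisfies \(\mu_\xi(\X_L)\le\norm{p_L\xi}^2\) for each finitely
  generated subgroup~\(L\).
\end{lemma}

\begin{proof}
  By~\eqref{eq:resolution}, the range of the positive contraction \(E(1_{\X_L})\)
  consists of \(L\)-fixed vectors.  Hence \(E(1_{\X_L})\le p_L\).
\end{proof}

\begin{proposition}
  \label{pro:obstruction}
  Let\/~\(\Gamma\) be any countable group.  If \(\lambda_K\prec\lambda_\X\), then
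  there is \(H\in\X\) such that \(L\cap K\) has finite index in~\(L\) for each
  finitely generated subgroup \(L\subseteq H\).
\end{proposition}

\begin{proof}
  We have \(\norm{p_L\delta_K}^2=[L:L\cap K]^{-1}\).  So~\(\X_L\) is a null set for
  \(\mu_{\delta_K}\) if this index is infinite.  There are only countably many
  finitely generated subgroups.  Thus almost every \(H\in\X\) has the asserted
  property.
\end{proof}

In the other direction, we have
\begin{equation}
  \label{eq:upwards}
  \lambda_K\prec\lambda_H\qquad\text{if \(H\subseteq K\) and \(K\) is amenable.}
\end{equation}
Indeed, push asymptotically invariant probability measures on~\(K\) forward to
\(K/H\subseteq\Gamma/H\).  The matrix coefficients of their square roots vanish
outside~\(K\) and converge to~\(1\) on~\(K\).

A subgroup~\(K\) is \emph{isolated} if \(g^n\in K\) for some \(n\ge1\) implies
\(g\in K\).  For instance, stabilisers for an action by order-preserving bijections
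of a totally ordered set are isolated.  Conjugates and limits of isolated subgroups
are again isolated.

\begin{theorem}
  \label{the:isolated}
  Let\/~\(\Gamma\) be a countable group.
  \begin{enumerate}
  \item \label{enum:I1} Let~\(K\) be isolated.  If \(\lambda_K\prec\lambda_\X\),
    then~\(K\) contains a member of~\(\X\).  The converse holds if~\(K\) is
    amenable.
  \item \label{enum:I2} Let \(H\) and~\(K\) be isolated.  If \(\lambda_H\)
    and~\(\lambda_K\) are weakly equivalent, then the hulls of \(H\) and~\(K\) have
    the same minimal elements with respect to inclusion.  The converse holds
    if\/~\(\Gamma\) is amenable.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Take \(H\in\X\) as in Proposition~\ref{pro:obstruction}.  Each \(h\in H\) has a
  positive power in~\(K\).  So \(H\subseteq K\) if~\(K\) is isolated.  Together
  with~\eqref{eq:upwards}, this proves~\ref{enum:I1}.

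  Let \(\lambda_H\) and~\(\lambda_K\) be weakly equivalent.  By~\ref{enum:I1}, each
  member of either hull contains a member of the other one.  Let~\(K'\) be minimal
  in the hull of~\(K\).  Take any \(H'\subseteq K'\) in the hull of~\(H\).  It
  contains a member of the hull of~\(K\), which must be~\(K'\).  So \(H'=K'\).
  Thus~\(K'\) belongs to the hull of~\(H\) and is minimal there.

  For the converse, we note that a family is closed under intersections of chains.
  So each of its members contains a minimal one by Zorn's Lemma.  If~\(\Gamma\) is
  amenable, then~\eqref{eq:upwards} shows that~\(\lambda_\X\) is weakly equivalent
  to the sum of~\(\lambda_L\) over the minimal \(L\in\X\).
\end{proof}

\subsection{Finite orbits}
\label{sec:finite_orbits}

Let~\(\Omega\) be a \(\Gamma\)-set.  The \(H\)-fixed vectors in \(\ell^2(\Omega)\)
form the closed linear span of the indicator functions of the finite \(H\)-orbits.
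Let \(\ell^2(\Omega)_\X\) be the closed linear span of these subspaces for all
\(H\in\X\).  It is a subrepresentation.

\begin{theorem}
  \label{the:finite_orbits}
  Let\/~\(\Gamma\) be amenable.  Then \(\ell^2(\Omega)_\X\prec\lambda_\X\).
  If~\(\X\) is countable, then \(\ell^2(\Omega)_\X\) is the largest
  subrepresentation of \(\ell^2(\Omega)\) that is weakly contained
  in~\(\lambda_\X\).  In this case, \(\lambda_K\prec\lambda_\X\) if and only if the
  finite orbits of members of~\(\X\) span a dense subspace of \(\ell^2(\Gamma/K)\).
\end{theorem}

The last statement applies to all subgroups of a virtually polycyclic group because
such a group has only countably many subgroups.

The obvious map from \(\ell^2(\Gamma/H)\) to \(\ell^2(\Omega)\) defined by a finite
\(H\)-orbit is usually unbounded.  We are going to cut the orbit into pieces for
which this map is bounded.

\begin{proof}
  Let~\(\X^+\) be the set of subgroups that contain a member of~\(\X\).  It is a
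  family because~\(\X\) is compact, and \(\lambda_{\X^+}\prec\lambda_\X\)
  by~\eqref{eq:upwards}.  Call a finite subset \(O\subseteq\Omega\)
  \emph{admissible} if its setwise stabiliser~\(\Gamma_O\) belongs to~\(\X^+\).
  Finite orbits of members of~\(\X\) are admissible.

  Write \(z\preceq y\) for \(y,z\in\Omega\) if the orbit \(\Gamma_yz\) is finite,
  that is, if \(\Gamma_y\cap\Gamma_z\) has finite index in~\(\Gamma_y\).  This is a
  \(\Gamma\)-invariant preorder.  Let~\([y]\) be the set of all~\(z\) with
  \(z\preceq y\) and \(y\preceq z\).

  Let~\(O\) be admissible and let \(y\in O\).  We claim that \(O\cap[y]\) is
  admissible.  Let \(C\defeq\{z\in O\mid z\preceq y\}\) and let~\(\Lambda\) be the
  pointwise stabiliser of~\(C\).  It has finite index in~\(\Gamma_y\).  So all
  points of \(O\setminus C\) have infinite \(\Lambda\)-orbits.
  By~\ref{enum:Neumann}, there are \(k_1,k_2,\dotsc\in\Lambda\) such that the sets
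  \(k_n(O\setminus C)\) are pairwise disjoint.  Then \(k_nO\cap k_mO=C\) for
  \(n\neq m\).  After passing to a subsequence, the stabilisers
  \(\Gamma_{k_nO}=k_n\Gamma_Ok_n^{-1}\) converge to some \(L\in\X^+\).  An element
  of~\(L\) preserves~\(k_nO\) for all large~\(n\), so it preserves~\(C\).
  Thus~\(C\) is admissible.  Now
  \[
  O\cap[y]=\{z\in C\mid u\preceq z\text{ for all }u\in C\}.
  \]
  This set is preserved by~\(\Gamma_C\), which proves the claim.

  The sets \(O\cap[y]\) partition~\(O\).  Hence \(\ell^2(\Omega)_\X\) is contained
  in the closed linear span of the functions~\(1_O\) for those admissible
  sets~\(O\) that lie in a single class~\([y]\).  Fix such a set and define
  \[
  T\colon\ell^2(\Gamma/\Gamma_O)\to\ell^2(\Omega),\qquad
  \delta_{g\Gamma_O}\mapsto1_{gO}.
  \]
  The matrix of~\(T\) has entries \(0\) and~\(1\), with \(\abs{O}\) non-zero
  entries in each column.  Let \(z\in\Omega\) and \(u\in O\).  The translates~\(gO\)
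  with \(gu=z\) are either absent or in bijection with the \(\Gamma_u\)-orbit of
  the set~\(O\).  This orbit is finite because \(O\subseteq[u]\).  So the number of
  non-zero entries in a row is bounded as well, and~\(T\) is a bounded intertwining
  operator.  By polar decomposition, the closure of its range is equivalent to a
  subrepresentation of \(\lambda_{\Gamma_O}\).  Since \(\Gamma_O\in\X^+\), we get
  \(\ell^2(\Omega)_\X\prec\lambda_\X\).

  Now let~\(\X\) be countable.  Let~\(\sigma\) be a subrepresentation that is
  orthogonal to \(\ell^2(\Omega)_\X\) and weakly contained in~\(\lambda_\X\).
  Suppose that it contains a unit vector~\(\xi\).  Let \(H\in\X\) and let~\(L\)
  increase through the finitely generated subgroups of~\(H\).
  Lemma~\ref{lem:measure} gives
  \(\mu_\xi(\{H\})\le\inf_L\norm{p_L\xi}^2=\norm{p_H\xi}^2=0\).  This is impossible
  for a probability measure on a countable set.  So \(\sigma=0\), and the remaining
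  assertions follow.
\end{proof}

\begin{corollary}
  Let\/~\(\Gamma\) be amenable, let~\(\X\) be countable, and let~\(K\) be equal to
  its commensurator in\/~\(\Gamma\).  Then \(\lambda_K\prec\lambda_\X\) if and only
  if~\(K\) contains a member of~\(\X\).
\end{corollary}

\begin{proof}
  If \(\lambda_K\prec\lambda_\X\), then some member of~\(\X\) has a finite orbit in
  \(\Gamma/K\).  The classes~\([y]\) in the proof above are singletons by our
  assumption on~\(K\).  So some point of \(\Gamma/K\) is admissible, and
  \(K\in\X^+\).  The converse is~\eqref{eq:upwards}.
\end{proof}

\section{Isotropy representations of essential groupoid algebras}
\label{sec:groupoids}

Let~\(G\) be a second countable \'etale groupoid whose unit space~\(X\) is locally
compact and Hausdorff.  The arrow space need not be Hausdorff.  Let~\(\Lb\) be a
Fell line bundle over~\(G\).  As in~\cite{BM}, let \(\Sect(G,\Lb)\) be the linear
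span of the spaces \(\Contc(U,\Lb)\) for open bisections~\(U\), and let
\(\Cst(G,\Lb)\) be its maximal \(\Cst\)-completion.  For \(x\in X\), the unit vectors
in~\(\Lb\) over the isotropy group~\(\Gamma_x\) form a twist~\(\Sigma_x\).

Let~\(\sigma\) be a representation of~\(\Sigma_x\) on~\(\Hils\).  Let~\(P_x\) be the
set of unit vectors in~\(\Lb\) over arrows with source~\(x\).  The induced
representation \(\Ind_x\sigma\) acts by left convolution on the functions
\(\xi\colon P_x\to\Hils\) with \(\xi(ph)=\sigma(h)^{-1}\xi(p)\) for \(h\in\Sigma_x\)
that are square-summable over \(P_x/\Sigma_x\).  The functions supported
in~\(\Sigma_x\) form a cyclic subspace, which we identify with~\(\Hils\).  The
compression of \(\Ind_x\sigma(f)\) to it is \(\sigma(\vartheta_x(f))\), where
\[
\vartheta_x\colon\Cst(G,\Lb)\to\Cst(\Gamma_x,\Sigma_x)
\]
is the contraction that extends the restriction of sections to~\(\Gamma_x\).  Hence
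an ideal~\(J\) satisfies
\begin{equation}
  \label{eq:induced_kills}
  \Ind_x\sigma(J)=0\iff\sigma(\vartheta_x(J))=0.
\end{equation}

The regular representation~\(\lambda_x\) on \(\ell^2(s^{-1}(x),\Lb)\) is induced
from the regular representation of \((\Gamma_x,\Sigma_x)\).  It has the vector state
\(\epsilon_x(f)\defeq f(x)\).  Fix an invariant subset \(Y\subseteq X\) and let
\(\lambda_Y\defeq\bigoplus_{y\in Y}\lambda_y\).  The image of~\(\lambda_X\) is the
reduced \(\Cst\)-algebra.  A unit is called \emph{dangerous} if some net of units
converges both to it and to another arrow.  If~\(Y\) is the set of units that are
not dangerous, then the image of~\(\lambda_Y\) is the essential \(\Cst\)-algebra
(see \cite[Section~7]{KM}).  The kernel of the quotient map between these two images
is the singular ideal.

Let~\(\tilde Y\) be the weak\(^*\)-closure of \(\{\epsilon_y\mid y\in Y\}\) in the
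dual of \(\Cst(G,\Lb)\).  This is a compact metrisable space.  Let
\(\X(x)\subseteq\tilde Y\) be the closed set of all functionals that restrict to
evaluation at~\(x\) on \(\Cont_0(X)\).

\begin{lemma}
  \label{lem:limit_characters}
  Each \(\psi\in\X(x)\) is of the form \(\omega\circ\vartheta_x\) for a unique
  partial character~\(\omega\) of\/~\(\Sigma_x\).  This identifies \(\X(x)\)
  homeomorphically with a family of partial characters.
\end{lemma}

\begin{proof}
  Write \(\psi=\lim\epsilon_{y_n}\) with \(y_n\in Y\).  Then \(y_n\to x\).  Let
  \(f\in\Contc(U,\Lb)\) for an open bisection~\(U\).  If \(\psi(f)\neq0\), then
  \(y_n\in\supp f\) for large~\(n\), and a subsequence converges in~\(U\) to an
  arrow~\(g\) with \(f(g)\neq0\).  Since~\(X\) is Hausdorff, \(g\in\Gamma_x\).  So
  \(\psi(f)=0\) if~\(f\) vanishes on~\(\Gamma_x\).

  Let \(f\) and~\(f'\) be sections on bisections \(U\) and~\(U'\) that have the
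  same value at an arrow \(g\in\Gamma_x\cap U\cap U'\).  Choose
  \(\chi\in\Contc(s(U\cap U'))\) with \(\chi(x)=1\).  Each of \(f-f\chi\),
  \(f\chi-f'\chi\) and \(f'\chi-f'\) is a section on a single bisection that
  vanishes on~\(\Gamma_x\).  Hence \(\psi(f)=\psi(f')\).  So we may define
  \(\omega(l)\defeq\psi(f)\) for \(l\in\Sigma_x\), where~\(f\) is any section on a
  bisection that takes the value~\(l\).  Then \(\psi=\omega\circ\vartheta_x\).

  For such \(f\in\Contc(U,\Lb)\), the number \(\abs{f(y_n)}\) is zero if
  \(y_n\notin U\) and close to~\(1\) if \(y_n\in U\) and~\(n\) is large.  So
  \(\abs{\omega(l)}\in\{0,1\}\).  If \(\omega(l)\neq0\), then \(y_n\in U\) for
  large~\(n\).  Then \((f'*f)(y_n)=f'(y_n)f(y_n)\) for any section~\(f'\) on a
  bisection.  Thus~\(\omega\) is a partial character.

  To check invariance, we choose~\(f\) of norm one near the arrow
  underlying~\(l\).  Let~\(y_n'\) be the range of the arrow in~\(U\) with
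  source~\(y_n\).  It belongs to~\(Y\), and
  \(\epsilon_{y'_n}(a)=\epsilon_{y_n}(f^**a*f)\) for large~\(n\).  So
  \(\epsilon_{y_n'}\) converges to \((l\cdot\omega)\circ\vartheta_x\).  Finally,
  the map \(\psi\mapsto\omega\) is continuous and injective on a compact space.
\end{proof}

\begin{theorem}
  \label{the:groupoid}
  Let \(x\in X\) have amenable isotropy group and let~\(\sigma\) be a
  representation of\/~\(\Sigma_x\).  The following are equivalent:
  \begin{enumerate}
  \item \label{enum:G1} \(\Ind_x\sigma\prec\lambda_Y\);
  \item \label{enum:G2} \(\sigma\) has an \(\X(x)\)-resolution;
  \item \label{enum:G3} \(\sigma\prec\lambda_{\X(x)}\).
  \end{enumerate}
  Amenability is needed only for \(\ref{enum:G2}\Rightarrow\ref{enum:G3}\).
\end{theorem}\begin{proof}
  Assume~\ref{enum:G1}.  Let \(M(\varphi)\) for \(\varphi\in\Cont(\tilde Y)\) be
  the diagonal operator on the Hilbert space of~\(\lambda_Y\) that multiplies the
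  fibre over an arrow~\(g\) by \(\varphi(\epsilon_{r(g)})\).  For a section~\(f\),
  define \(\hat f\in\Cont(\tilde Y)\) by \(\hat f(\psi)\defeq\psi(f)\).  Then
  \(M(\hat f)=\lambda_Y(f)\) for \(f\in\Cont_0(X)\).  Let \(f\in\Contc(U,\Lb)\) for
  a bisection~\(U\).  If \(f(r(g))\neq0\), then the unit \(r(g)\) belongs to~\(U\),
  and \(\lambda_Y(f)\) multiplies the fibre over~\(g\) by \(f(r(g))\).  Therefore,
  \begin{equation}
    \label{eq:groupoid_relation}
    \lambda_Y(f)M\bigl(\overline{\hat f}\varphi\bigr)=M(\abs{\hat f}^2\varphi).
  \end{equation}

  By~\ref{enum:Arveson}, there is a unital, completely positive map~\(\Phi\) with
  \(\Phi(\lambda_Y(f)T)=\Ind_x\sigma(f)\Phi(T)\) for all \(f\) and~\(T\).  Let~\(P\)
  be the projection onto~\(\Hils\) and let
  \(E(\varphi)\defeq P\Phi(M(\varphi))P\), viewed as an operator on~\(\Hils\).  For
  \(f\in\Cont_0(X)\), we have \(P\Ind_x\sigma(f)=f(x)P\) and hence
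  \(E(\hat f\varphi)=f(x)E(\varphi)\).  So~\(E\) vanishes on the closed ideal
  generated by the functions \(\hat f-f(x)\).  Their common zero set is \(\X(x)\).
  Thus~\(E\) descends to a unital, positive map on \(\Cont(\X(x))\).

  Let \(l\in\Sigma_x\) be a value of \(f\in\Contc(U,\Lb)\).  Then~\(\hat f\)
  restricts to~\(\hat l\) on \(\X(x)\).  And \(P\Ind_x\sigma(f)=\sigma(l)P\)
  because~\(U\) contains only one arrow with range~\(x\).
  Equation~\eqref{eq:groupoid_relation} gives
  \(\sigma(l)E\bigl(\overline{\hat l}\varphi\bigr)=E(\abs{\hat l}\varphi)\).  When
  we replace~\(\varphi\) by \(\hat l\varphi\), this becomes~\eqref{eq:resolution}.
  So~\ref{enum:G2} holds.

  Theorem~\ref{the:reciprocity} shows that~\ref{enum:G2} implies~\ref{enum:G3}.

  Let \(J\defeq\ker\lambda_Y\) and let \(\omega\in\X(x)\).  The vector
  \(\delta_\omega\) is cyclic for \(\Ind_x\lambda_\omega\).  Its state is
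  \(\omega\circ\vartheta_x\), which belongs to~\(\tilde Y\) and so vanishes
  on~\(J\).  Hence \(\Ind_x\lambda_\omega(J)=0\).  By~\eqref{eq:induced_kills},
  \(\vartheta_x(J)\) is contained in the kernel of \(\lambda_{\X(x)}\).
  If~\ref{enum:G3} holds, then \(\sigma(\vartheta_x(J))=0\),
  and~\eqref{eq:induced_kills} gives~\ref{enum:G1}.
\end{proof}

For untwisted groupoids, the equivalence of \ref{enum:G1} and~\ref{enum:G3} also
follows from the computation of isotropy fibres in~\cite{Hume25}.

From now on, let~\(Y\) be the set of units that are not dangerous.  Together with
Corollary~\ref{cor:finite}, Theorem~\ref{the:groupoid} answers the question in the
introduction for finite-dimensional representations.  An irreducible,
finite-dimensional representation of an amenable isotropy group induces a
representation of the essential \(\Cst\)-algebra if and only if it has an
eigenvector for one of the limit characters in \(\X(x)\).

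\begin{corollary}
  \label{cor:vanishing}
  Let~\(G\) have amenable isotropy groups.  The singular ideal of \((G,\Lb)\)
  vanishes if and only if, for each \(x\in X\) and each finite
  \(F\subseteq\Gamma_x\), the identity matrix on~\(F\) is a finite sum of matrices,
  each of which is \(\omega\)-periodic for some \(\omega\in\X(x)\).
\end{corollary}

\begin{proof}
  The singular ideal vanishes if and only if \(\lambda_x\prec\lambda_Y\) for all
  \(x\in X\).  Apply Theorems \ref{the:groupoid} and~\ref{the:reciprocity} to the
  regular representation of \((\Gamma_x,\Sigma_x)\).  Its canonical cyclic vector
  has orthonormal translates.
\end{proof}

\section{Three explicit examples}
\label{sec:examples}

\begin{example}
  For the group bundle in the introduction, \(0\) is the only dangerous unit, and
  \(\X(0)\) consists of the single subgroup~\(\Z/2\).  The periodic matrices
  on~\(\Z/2\) are the positive constant ones.  So the identity matrix is not a sum
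  of them, and the singular ideal is non-zero.  The trivial character has a fixed
  vector and survives in the essential \(\Cst\)-algebra.  The sign character does
  not.
\end{example}

\begin{example}
  \label{exa:lamplighter}
  Let \(V\defeq\bigoplus_\Z\Z/2\) and let \(\Gamma\defeq V\rtimes\langle t\rangle\)
  be the lamplighter group.  Choose a character of~\(V\) with dense orbit under the
  shift and let~\(H\) be its kernel.  The hull of~\(H\) consists of the kernels of
  all characters~\(\eta\) of~\(V\).  For \(v\in V\) and \(n\in\Z\), let
  \(w^\eta_{t^nv}\defeq\eta(v)\delta_n\in\ell^2(\Z)\).  The function~\(w^\eta\) is
  constant on left cosets of \(\ker\eta\).  Integration with the Haar measure gives
  \[
  \int\braket{w^\eta_g}{w^\eta_k}\dd\eta=\delta_{g,k}.
  \]
  For \(g,k\) in a finite set, the integrand takes finitely many values, so this is
  a finite sum of periodic matrices.  By Theorem~\ref{the:reciprocity},
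  \(\lambda_H\) is weakly equivalent to the regular representation.

  All non-trivial conjugacy classes of~\(\Gamma\) are infinite, and all members of
  the hull of~\(H\) have index at most two in~\(V\).  So the regular representation
  may be weakly contained in~\(\lambda_H\) although no conjugates of~\(H\) converge
  to a finite subgroup.  The example also shows that Theorem~\ref{the:isolated}
  needs~\(K\) to be isolated and that the second half of
  Theorem~\ref{the:finite_orbits} needs~\(\X\) to be countable.  The resolution
  here is spread over uncountably many subgroups, none of which has a fixed vector.
\end{example}

\begin{example}
  \label{exa:arc}
  Let~\(G\) be the group bundle over \(\N\cup\{\infty\}\) with fibre~\(\Z\)
  at~\(\infty\) and trivial fibres elsewhere.  It is covered by the bisections
  \(U_k\defeq\N\cup\{k_\infty\}\) for \(k\in\Z\).  Let \(Z\subsetneq\T\) be a closed
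  arc of positive length and let~\((z_n)\) be a dense sequence in~\(Z\).  Let~\(\Lb\)
  be the Fell line bundle that is trivialised over~\(U_k\) by sections~\(u_k\) with
  \(u_k*u_l=u_{k+l}\) and \(u_k(n)=z_n^k\).  Then \(\X(\infty)\) consists of the
  characters of~\(\Z\) that belong to~\(Z\).  The singular ideal is
  \(\Cont_0(\T\setminus Z)\).

  For a finite set \(F\subseteq\Z\), the periodic matrices are the positive
  multiples of \((z^{k-l})_{k,l\in F}\) for \(z\in Z\).  Their ranges span~\(\C^F\)
  because a non-zero Laurent polynomial cannot vanish on~\(Z\).  For the same
  reason, the singular ideal contains no non-zero element of \(\Sect(G,\Lb)\).  The
  identity matrix is, however, not a \emph{positive} combination of these matrices
  for large~\(F\).  Otherwise, Lebesgue measure would be a limit of measures
  on~\(Z\).  So positivity in Corollary~\ref{cor:vanishing} cannot be weakened to a
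  spanning condition.
\end{example}

\appendix
\section{Preliminaries on weak containment and positive maps}
\label{sec:preliminaries}

For two representations of a \(\Cst\)-algebra, \(\sigma\prec\tau\) means
\(\ker\tau\subseteq\ker\sigma\).  We use the following standard facts.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item \label{enum:states} A cyclic representation is weakly contained in~\(\tau\) if
  and only if the state of its cyclic vector vanishes on \(\ker\tau\).  The set of
  states with this property is convex and weak\(^*\)-closed.  For a twisted group
  algebra, weak\(^*\)-convergence of states is pointwise convergence on the group.
  A representation is weakly contained in~\(\tau\) if it is spanned by
  subrepresentations that are.

\item \label{enum:Arveson} Let \(\sigma\) and~\(\tau\) be nondegenerate
  representations on \(\Hils\) and~\(\mathcal K\) with \(\sigma\prec\tau\).  Then
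  there is a unital, completely positive map
  \(\Phi\colon\Bound(\mathcal K)\to\Bound(\Hils)\) with
  \(\Phi(\tau(a)T)=\sigma(a)\Phi(T)\) for all \(a\) and~\(T\).  This is Arveson's
  Extension Theorem for the homomorphism \(\tau(a)\mapsto\sigma(a)\), with a unit
  adjoined if necessary, combined with the theory of multiplicative domains (see
  \cite[Theorem~1.6.1 and Proposition~1.5.7]{BO}).

\item \label{enum:RN} A non-zero positive linear map from \(\Cont(\X)\) to a matrix
  algebra has the form \(\varphi\mapsto\int\varphi(\omega)K_\omega\dd\nu(\omega)\)
  for a finite measure~\(\nu\) and a Borel family of positive matrices~\(K_\omega\)
  of trace one.  Here~\(\nu\) is the trace of the map, and~\(K_\omega\) is a
  Radon--Nikodym derivative.

\item \label{enum:Reiter} A discrete group is amenable if and only if, for each
  finite subset~\(S\) and each \(\varepsilon>0\), there is a finitely supported
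  probability measure~\(m\) with \(\sum_g\abs{m(g)-m(s^{-1}g)}\le\varepsilon\) for
  all \(s\in S\).  This is equivalent to the weak containment of the trivial
  representation in the regular one (see \cite[Section~G.3]{BHV}).

\item \label{enum:Neumann} Let a group act on a set and let \(A\) and~\(B\) be
  finite subsets.  If all points of~\(A\) have infinite orbits, then
  \(gA\cap B=\emptyset\) for some group element~\(g\) (see~\cite{Neumann}).  By
  induction, \(A\) then has infinitely many pairwise disjoint translates.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BHV} B.~Bekka, P.~de la Harpe, and A.~Valette, \emph{Kazhdan's property
  (T)}, Cambridge University Press, 2008.

\bibitem{BK} B.~Bekka and M.~Kalantar, \emph{Quasi-regular representations of
  discrete groups and associated \(\Cst\)-algebras}, Trans. Amer. Math. Soc.
  \textbf{373} (2020), 2105--2133.

\bibitem{BGHL} K.~A. Brix, J.~Gonzales, J.~B. Hume, and X.~Li, \emph{On Hausdorff
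  covers for non-Hausdorff groupoids} (2025), arXiv:2503.23203.

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{\(\Cst\)-algebras and
  finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{BM} A.~Buss and R.~Meyer, \emph{Inverse semigroup actions on groupoids},
  Rocky Mountain J. Math. \textbf{47} (2017), 53--159.

\bibitem{CH} A.~Chevalier and E.~Hrushovski, \emph{Piecewise interpretable Hilbert
  spaces}, preprint (2021).

\bibitem{CEPSS} L.~O. Clark, R.~Exel, E.~Pardo, A.~Sims, and C.~Starling,
  \emph{Simplicity of algebras associated to non-Hausdorff groupoids}, Trans. Amer.
  Math. Soc. \textbf{372} (2019), 3669--3712.

\bibitem{EP} R.~Exel and D.~R. Pitts, \emph{Characterizing groupoid
  \(\Cst\)-algebras of non-Hausdorff \'etale groupoids}, Lecture Notes in
  Mathematics, vol.~2306, Springer, 2022.

\bibitem{Fell} J.~M.~G. Fell, \emph{Weak containment and induced representations of
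  groups. II}, Trans. Amer. Math. Soc. \textbf{110} (1964), 424--447.

\bibitem{Hume25} J.~B. Hume, \emph{Characterization of zero singular ideal in
  \'etale groupoid \(\Cst\)-algebras via compressible maps}, preprint (2025).

\bibitem{Hume26} J.~B. Hume, \emph{Quasi-regular representations, algebraic covers,
  and singular ideals} (2026), arXiv:2612.01690.

\bibitem{KS} M.~Kalantar and E.~Scarparo, \emph{Boundary maps, germs and
  quasi-regular representations}, Adv. Math. \textbf{394} (2022), 108130.

\bibitem{Kennedy} M.~Kennedy, \emph{An intrinsic characterization of
  \(\Cst\)-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020),
  1105--1119.

\bibitem{KM} B.~K. Kwa\'sniewski and R.~Meyer, \emph{Essential crossed products for
  inverse semigroup actions: simplicity and pure infiniteness}, Doc. Math.
  \textbf{26} (2021), 271--335.

\bibitem{MS} D.~Mart\'inez and N.~Szak\'acs, \emph{Algebraic singular functions are
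  not always dense in the ideal of \(\Cst\)-singular functions} (2025),
  arXiv:2510.01947.

\bibitem{Neumann} P.~M. Neumann, \emph{The structure of finitary permutation
  groups}, Arch. Math. (Basel) \textbf{27} (1976), 3--17.

\bibitem{Tsankov} T.~Tsankov, \emph{Unitary representations of oligomorphic groups},
  Geom. Funct. Anal. \textbf{22} (2012), 528--555.

\end{thebibliography}
\end{document}
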